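\documentclass{article}
\title{Markov and Graev equivalence: a failure of cancellation for free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\begin{document}
\maketitle

\begin{abstract}
The free Markov topological group of a space is the free topological product of its free Graev topological group with $\Z$. We construct two metrizable continua whose Markov groups are isomorphic and whose Graev groups are not. We also show that this cannot happen when one of the spaces has path connected quasi-components.
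\end{abstract}

\section{Introduction}
In Brazas's theory of semicoverings \cite{Br12}, continuous lifting replaces local triviality as the source of monodromy. That theory was used in \cite{Br14} to prove that open subgroups of free Graev topological groups are free Graev topological groups. Here we consider a different problem: whether the two classical kinds of free topological group lead to the same classification of spaces.

Markov \cite{Ma45} attached to a Tychonoff space $X$ the group $F_M(X)$, universal for maps from $X$ to topological groups. Graev \cite{Gr48} introduced the based version $F_G(X)$, showed that it does not depend on the basepoint, and began the classification of spaces by their free groups. There are thus two equivalence relations. Spaces are \textit{$M$-equivalent} if their Markov groups are isomorphic as topological groups, and we call them \textit{Graev equivalent} if their Graev groups are. Since
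\[F_M(X)\cong F_G(X)\ast\Z,\]
Graev equivalence implies $M$-equivalence. Both relations have been in use since 1948. We refer to \cite{Ok90} for the standard method of producing equivalent spaces, to \cite{Baa92} for a classification in the zero-dimensional case, to \cite{Py19} for isomorphisms with additional properties, and to \cite[Ch.~7]{AT08} and \cite[\S3]{Pe92} for surveys, the last of which comments on the distinction between the two relations. As far as we know, the converse implication has been neither proved nor refuted.

The question is whether $\Z$ can be cancelled, and in the two nearest settings it can. For discrete groups this follows from Kurosh's refinement theorem. For abelian topological groups, if $A\times\Z=B\times\Z$ and $A\neq B$, then $A$ and $B$ are both isomorphic to $(A\cap B)\times\Z$. Consequently no invariant of free abelian topological groups can separate the two relations.

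Our argument resembles \cite{Br12} in two respects. The first is that a map without local triviality may still lift enough maps to have a useful monodromy. We show this for the map which multiplies out formal words in $X$, with a Cook continuum \cite{Co67} in the role of the unit interval. The second is the appearance of open subgroups of a free topological group, which correspond to semicoverings of a generalized wedge of circles. Our isomorphism is built on an infinite cyclic covering which a connected space has in the Markov setting and lacks in the Graev setting.

Several ingredients have a history. Cook continua are a standard device for encoding combinatorial structures \cite{PT80}. They were applied to function spaces by Pol \cite{Po95} (see also \cite{KM15}), where it is enough to control a map on some subcontinuum; we need control on the whole continuum. Our obstruction is the determinant condition on automorphisms of free groups which goes back to Bachmuth \cite{Bac66}. Its disappearance after one generator is added is in the spirit of Smith's stably tame automorphisms \cite{Sm89}. The construction in Lemma \ref{cubes} is modeled on the cube groups of Host and Kra \cite{HK05}.

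Our main result (Theorem \ref{main}) is that there are $M$-equivalent metrizable continua which are not Graev equivalent. We complement it with Theorem \ref{positive}: the two relations agree as soon as one of the spaces has path connected quasi-components. This covers all path connected, all locally path connected, and all zero-dimensional spaces, so some local complexity in the example is unavoidable.

\section{Continuous lifting over Cook continua}
Spaces are Tychonoff, topological groups are Hausdorff, and a \textit{continuum} is a compact connected metrizable space. We use the following standard facts about a nondegenerate continuum $D$ \cite{Na92}. The subcontinua of $D$ form a compact space in the Hausdorff metric. Each component of a proper closed subset of $D$ meets the boundary of that subset, so a proper subcontinuum can be enlarged within any of its neighborhoods (\textit{boundary bumping}). If $D$ is indecomposable, it has uncountably many pairwise disjoint dense composants, and its proper subcontinua have empty interior. If $D$ is hereditarily indecomposable, any two subcontinua which meet are nested.

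\begin{theorem}[Cook \cite{Co67}]\label{cook}
There is a nondegenerate hereditarily indecomposable continuum $\mathbb{M}$ such that every map from a subcontinuum of $\mathbb{M}$ to $\mathbb{M}$ is either constant or the inclusion.
\end{theorem}

Throughout, $G$ is the free group on four \textit{letters} $x,u,v,w$, its identity element is $e$, and $P=\{e,x,u,v,w\}$.

\begin{definition}
A \textit{relation} on a finite nonempty set $\Omega$ is a finite family $S$ of functions $\Omega\to P$, with repetitions allowed. Fix finite nonempty sets $\Omega_1,\Omega_2$ and disjoint nondegenerate subcontinua $C_1,C_2$ of $\mathbb{M}$, and identify $\Omega_\lambda$ with a subset of $C_\lambda$. A \textit{system} is a pair $\bS=(S_1,S_2)$ where $S_\lambda$ is a relation on $\Omega_\lambda$. Its \textit{realization} $X(\bS)$ is obtained from the discrete space $P$ by attaching, for each $\lambda$ and each $r\in S_\lambda$, a copy of $C_\lambda$ along $r\colon\Omega_\lambda\to P$. The characteristic map of this copy is $j_r\colon C_\lambda\to X(\bS)$, and the basepoint is $e$.
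\end{definition}

For the rest of this section, let $X=X(\bS)$ and fix $\lambda$. The space $X$ is compact and metrizable.

\begin{lemma}\label{letters}
If $D\subseteq C_\lambda\setminus\Omega_\lambda$ is a continuum, every map $g\colon D\to X$ is constant or equals $j_r|_D$ for some $r\in S_\lambda$.
\end{lemma}
\begin{proof}
The space $X\setminus P$ is a topological sum of copies of $C_1\setminus\Omega_1$ and $C_2\setminus\Omega_2$. By Theorem \ref{cook}, the conclusion therefore holds on any subcontinuum on which $g$ omits $P$. It also holds if $g(D)\subseteq P$. In the remaining case, $g(c)\notin P$ for some $c$ and $g^{-1}(P)\neq\emptyset$. Boundary bumping gives subcontinua through $c$ which miss $g^{-1}(P)$ and come arbitrarily close to it. Their images lie in the compact set $\{g(c)\}\cup\bigcup_{r\in S_\lambda} j_r(D)$, which misses $P$. This contradicts continuity.
\end{proof}

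We recall the topology of $F_M(X)$ for compact $X$ \cite{Gr48}, \cite[Ch.~7]{AT08}. Algebraically it is free on $X$, and its compact subsets have bounded word length. The multiplication map
\[\coprod_{n\geq0}(X\times\{\pm1\})^n\to F_M(X)\]
is closed on each summand. Hence the elements of length at most $n$ form a closed set, and the reduced spelling of an element of length exactly $n$ depends continuously on that element. Multiplication is far from locally trivial, because of cancellation. Nevertheless, we will show that every map defined on $C_\lambda$ lifts through it.

\begin{definition}
A \textit{symbol} is a point of the topological sum $X\sqcup S_\lambda$. A point $p\in X$ stands for the constant map at $p$, and $r\in S_\lambda$ stands for $j_r$. A \textit{word} of length $n$ is a point $W$ of the compact metrizable space $\cW_n=((X\sqcup S_\lambda)\times\{\pm1\})^n$. Evaluating its symbols at $c\in C_\lambda$ spells an element $W(c)\in F_M(X)$, which depends continuously on $(W,c)$. We say $W$ \textit{cancels in position $i$ at $c$} if terms $i$ and $i+1$ of this spelling are mutually inverse, and that $W$ is \textit{reduced at $c$} if there is no such position.
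\end{definition}

Let $D\subseteq C_\lambda\setminus\Omega_\lambda$ be a continuum. The maps $j_r|_D$ are embeddings with disjoint images, so distinct symbols agree at no more than one point of $D$. Thus two words coincide if they are reduced and have equal values at two points of $D$.

Suppose $W$ is reduced somewhere on $D$ and cancels in position $i$ at $z\in D$. Then the two symbols involved are $r$ and $j_r(z)$ for some $r$. The point $z$ is therefore determined by $W$ and $i$. We denote it by $z_i(W)$, and it depends continuously on $W$ where it is defined. In particular, such a word is reduced at all but finitely many points of $D$.

\begin{lemma}\label{words}
Let $D\subseteq C_\lambda\setminus\Omega_\lambda$ be a nondegenerate continuum. Every map $f\colon D\to F_M(X)$ agrees with a word which is reduced at some point of $D$.
\end{lemma}
\begin{proof}
Let $n$ be the largest length of a value of $f$. Let $U$ be the open set on which this length is attained and $L=D\setminus U$. By Lemma \ref{letters}, $f$ agrees with a word in $\cW_n$ on each continuum contained in $U$. For $c\in U$, choose a nondegenerate continuum in $U$ through $c$, and let $W_c$ be the corresponding word. The \textit{leaf} $\Lambda_c$ is the component of $c$ in the closed set $\{f=W_c\}$. Its intersection with $L$ is the finite set of its points at which $W_c$ is not reduced. We record three properties.
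\begin{enumerate}
\item[(a)] If $f$ agrees with $W\in\cW_n$ on a nondegenerate continuum $E$ meeting $\Lambda_c$, then $W=W_c$ and $E\subseteq\Lambda_c$.
\item[(b)] Suppose $c_k\in U$, $c_k\to b$, and the diameters of the $\Lambda_{c_k}$ are bounded away from $0$. Then every cluster point of $(W_{c_k})$ agrees with $f$ on a nondegenerate continuum through $b$ which is a limit of leaves $\Lambda_{c_k}$.
\item[(c)] If a closed set $B$ meets a leaf in a finite set, each point of the intersection is a component of $B$.
\end{enumerate}
For (a), the continua $E$ and $\Lambda_c$ are nested, so they share two points of $U$, and both words are reduced there. For (b), pass to a convergent subsequence of leaves. For (c), a continuum in $B$ which meets the leaf cannot contain it, and so lies in the finite intersection.

By (a), $W_c$ is well defined, and leaves which meet are equal and have the same word. By (a) and boundary bumping, the diameter of $\Lambda_c$ is locally bounded away from $0$ on $U$. Hence (a) and (b) show that $c\mapsto W_c$ is continuous on $U$.

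We must show that some leaf equals $D$, so assume that none does. Then every leaf meets $L$, since otherwise it could be enlarged inside $U$, contrary to (a). For a leaf $\Lambda$, let $I(\Lambda)\neq\emptyset$ be the set of positions in which its word cancels at some point of $\Lambda$. Choose $\Lambda$ so that $I=I(\Lambda)$ has the least possible cardinality and, subject to this, $|\Lambda\cap L|$ is as large as possible. Let $W$ be its word.

By compactness and boundary bumping, there are a continuum $D'\subseteq D$ properly containing $\Lambda$ and a compact neighborhood $\cV$ of $W$ with the following properties. The words in $\cV$ differ from $W$ only in the values of their constant symbols, and none of them cancels at a point of $D'$ in a position outside $I$. Moreover, if $|\Lambda\cap L|\geq2$, then for some $i_1,i_2\in I$ and $\delta>0$ the points $z_{i_1}(W')$ and $z_{i_2}(W')$ are at least $\delta$ apart for all $W'\in\cV$ for which they are defined.

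A leaf cannot contain $D'$, since it would then equal $\Lambda$. Thus every leaf meeting $D'$ lies in $D'$. From now on we replace $D,U,L$ by their intersections with $D'$.

Let $U'=\{c\in U\mid W_c\in\cV\}$. For $c\in U'$ we have $I(\Lambda_c)\subseteq I$. Hence $I(\Lambda_c)=I$ and $|\Lambda_c\cap L|\leq|\Lambda\cap L|$. Fix $i\in I$. The set $\Sigma=\{W_c\mid c\in U'\}$ is $\sigma$-compact, and $z_i\colon\Sigma\to L$ is continuous and, by (a), injective. By (c), compact subsets of $\Sigma$ are totally disconnected. The countable sum theorem now shows that $\Sigma$ is zero-dimensional. Choose a clopen subset $\Sigma_0$ of $\Sigma$ with $W\in\Sigma_0\subseteq\operatorname{int}\cV$, and put
\[O=\{c\in U'\mid W_c\in\Sigma_0\},\qquad B=D\setminus O.\]
The set $O$ is clopen in $U$, and $\Lambda_c\cap B=\Lambda_c\cap L$ for $c\in O$. We claim that the map $H\colon O\to B$, $H(c)=z_i(W_c)$, extends continuously to $D$. There are two cases.

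(1) Suppose $|\Lambda\cap L|=1$. Extend $H$ by the identity of $B$. Let $c_k\in O$ converge to $b\in B$. Then $b\in L$, because $O$ is closed in $U$. Consider any subsequence along which $W_{c_k}$ converges, say to $W'\in\cV$. Since $W'(b)=f(b)$ has length less than $n$, we have $b=z_{i'}(W')$ for some $i'\in I$. Each $\Lambda_{c_k}$ meets $L$ in a single point, so $H(c_k)=z_{i'}(W_{c_k})\to b$ along the subsequence. Thus the extension is continuous.

(2) Suppose $|\Lambda\cap L|\geq2$. The leaves $\Lambda_c$, $c\in O$, lie in $\overline O$ and have diameter at least $\delta$. Let $c_k\in O$ converge to $b$. By (b), any cluster point $W'\in\cV$ of $(W_{c_k})$ agrees with $f$ on a nondegenerate continuum $E\subseteq\overline O$ through $b$. The word $W'$ is reduced at all but finitely many points, so $E$ contains a point $c\in\overline O\cap U=O$. By (a), $b\in\Lambda_c$ and $W'=W_c$. Therefore $\overline O$ is the union of the leaves $\Lambda_c$, $c\in O$, and the word of the leaf through a point varies continuously on $\overline O$. So $H$ extends to $\overline O$.

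It remains to see that $\overline O=D$. By (c), every point of the compact set $\overline O\cap B$ is a component of $B$. If $p\in D\setminus\overline O$, there is consequently a clopen subset $B'$ of $B$ which contains $\overline O\cap B$ and omits $p$. The closed sets $\overline O\cup B'$ and $B\setminus B'$ would then disconnect $D$. This proves the claim.

Now $H(D)$ is a continuum in $B$ which meets $\Lambda$, so by (c) it is a single point. All leaves $\Lambda_c$, $c\in O$, therefore equal $\Lambda$. The proper subcontinuum $\Lambda$ of the indecomposable continuum $D$ then contains the nonempty open set $O$, which is impossible.
\end{proof}

\begin{theorem}\label{lifting}
Every map from $C_\lambda$ to $F_M(X)$ or to $F_G(X)$ is a finite pointwise product of constant maps and maps $j_r^{\pm1}$, $r\in S_\lambda$.
\end{theorem}
\begin{proof}
Let $f\colon C_\lambda\to F_M(X)$ be a map. Choose a composant of $C_\lambda$ which misses $\Omega_\lambda$ and a nondegenerate continuum $D_0$ in it. The composant is the union of the proper subcontinua of $C_\lambda$ containing $D_0$. Lemma \ref{words} gives a word for each of them. Any two of these words are reduced and have equal values at infinitely many points of $D_0$, so they coincide. Thus $f$ agrees with one word on a dense set, and hence everywhere.

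The case of $F_G(X)$ follows, because the canonical homomorphism $F_M(X)\to F_G(X)$ has the continuous section induced by $p\mapsto pe^{-1}$.
\end{proof}

\section{Monodromy of relations}
Let $K=G\ast\langle s\rangle$, where $s$ has infinite order, and let $N$ be the normal closure of $G$ in $K$. We write $[a,b]=aba^{-1}b^{-1}$ and $[a,b,c]=[[a,b],c]$. The lower central series of a group $H$ is $H=\gamma_1H\supseteq\gamma_2H\supseteq\cdots$.

\begin{definition}
Let $S$ be a relation on $\Omega$. The \textit{monodromy groups} $G[S]\leq G^\Omega$ and $K[S]\leq K^\Omega$ are the subgroups generated by the members of $S$ together with the constant functions with values in $G$ and in $K$, respectively.
\end{definition}

Automorphisms of $G$ and $K$ act on $G^\Omega$ and $K^\Omega$ by composition. The next two propositions say that $G[S]$ governs Graev equivalence and $K[S]$ governs $M$-equivalence.

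\begin{proposition}\label{graev}
If $F_G(X(\bS))\cong F_G(X(\bS'))$, there is $\psi\in\Aut(G)$ such that $\psi G[S_\lambda]=G[S'_\lambda]$ for $\lambda=1,2$.
\end{proposition}
\begin{proof}
Fix $\omega_\lambda\in\Omega_\lambda$. Let $\rho\colon F_G(X(\bS))\to G$ be the homomorphism of abstract groups which fixes $P$ and sends $j_r(c)$ to $r(\omega_\lambda)$ for $r\in S_\lambda$ and $c\in C_\lambda\setminus\Omega_\lambda$. Its kernel is normally generated by the elements $j_r(c)j_r(\omega_\lambda)^{-1}$. By Theorem \ref{lifting}, the kernel is also the normal closure of all elements
\[f(c)f(\omega_\lambda)^{-1},\qquad f\colon C_\lambda\to F_G(X(\bS))\text{ continuous},\quad c\in C_\lambda\setminus\Omega_\lambda,\quad\lambda=1,2.\]
The same theorem shows that $G[S_\lambda]$ is the set of functions $\rho\circ f|_{\Omega_\lambda}$ with $f$ continuous. The same descriptions hold for $\bS'$. An isomorphism of topological groups therefore matches the two kernels, and the automorphism it induces on $G$ matches the monodromy groups.
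\end{proof}

\begin{proposition}\label{markov}
Suppose $\theta\in\Aut(K)$ and $\theta K[S_\lambda]=K[S'_\lambda]$ for $\lambda=1,2$. Form $\bT$ from $\bS$ by adjoining to $S_\lambda$ one copy of the constant function $e$ for each member of $S'_\lambda$. Form $\bT'$ from $\bS'$ symmetrically. Then $F_M(X(\bT))\cong F_M(X(\bT'))$.
\end{proposition}
\begin{proof}
We use Tietze transformations. Let $\Gamma$ be a topological group. A map $X(\bT)\to\Gamma$ is uniquely the product of a based map and a constant, and we regard the constant as the image of $s$. Continuous homomorphisms $F_M(X(\bT))\to\Gamma$ thus correspond naturally to triples $(h,f,g)$ as follows: $h\colon K\to\Gamma$ is a homomorphism, and $f_r,g_{r'}\colon C_\lambda\to\Gamma$ are maps, indexed by $r\in S_\lambda$ and $r'\in S'_\lambda$, with
\[f_r|_{\Omega_\lambda}=h\circ r,\qquad g_{r'}|_{\Omega_\lambda}=1.\]
For $\bT'$ the roles of $S_\lambda$ and $S'_\lambda$ are exchanged.

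Choose group words $V_{r'}$ and $V'_r$ with coefficients in $K$ such that $\theta^{-1}r'=V_{r'}(S_\lambda)$ and $\theta r=V'_r(S'_\lambda)$. Let a superscript indicate the homomorphism applied to the coefficients, and put
\[h'=h\theta^{-1},\qquad f'_{r'}=g_{r'}\,V_{r'}^{h}(f),\qquad g'_r=f_r\,\big((V'_r)^{h'}(f')\big)^{-1}.\]
On $\Omega_\lambda$ we have $f'_{r'}=h'\circ r'$ and $g'_r=1$, so $(h',f',g')$ is a triple for $\bT'$. Solving for $h$, then $f$, then $g$ gives the symmetric formulas. We obtain a bijection natural in $\Gamma$, and the Yoneda lemma completes the proof.
\end{proof}

We next show that monodromy groups may be compared modulo prescribed commutators. For $I\subseteq\Omega$ and $g\in K$, let $g^I\in K^\Omega$ be the function with value $g$ on $I$ and $e$ elsewhere. Fix a family $\cI$ of subsets of $\Omega$. For $H=G$ or $H=N$, let
\[Q(H)=\big\langle\,(\gamma_4H)^\Omega,\ g^I\ (g\in\gamma_3H,\ I\in\cI)\,\big\rangle.\]
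This group is preserved by the automorphisms of $H$. Moreover, $G[S]$ normalizes $Q(G)$, $K[S]$ normalizes $Q(N)$, and $Q(G)\leq Q(N)$.

\begin{lemma}\label{cubes}
Given $\Omega$ and $\cI$, there are a finite set $\Omega^\sharp$ and an assignment $S\mapsto S^\sharp$, from relations on $\Omega$ to relations on $\Omega^\sharp$, with the following properties.
\begin{enumerate}
\item If $\theta\in\Aut(K)$, $\theta N=N$, and $\theta(K[S]Q(N))=K[S']Q(N)$, then $\theta K[S^\sharp]=K[S'^\sharp]$.
\item If $\psi\in\Aut(G)$ and $\psi G[S^\sharp]=G[S'^\sharp]$, then $\psi(G[S]Q(G))=G[S']Q(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the pairs $(I,3)$, $I\in\cI$, and $(\{\omega\},4)$, $\omega\in\Omega$, as $(I_\alpha,n_\alpha)$. Write $\mathbf1$ for a vector of ones, and let
\[\Omega^\sharp=\Big\{(\omega,\eps)\in\Omega\times\prod_\alpha\{0,1\}^{n_\alpha}\ \Big|\ \text{for each }\alpha,\ \eps^\alpha=\mathbf1\iff\omega\in I_\alpha\Big\}.\]
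The projection to $\Omega$ is onto, so we regard functions on $\Omega$ as functions on $\Omega^\sharp$. Let $S^\sharp$ consist of $S$ and the functions $y^{\eps^\alpha_k}$, where $y$ is a letter and $1\leq k\leq n_\alpha$.

1. Let $R\leq K^{\Omega^\sharp}$ be generated by the constants and the new functions. It contains $g^{\eps^\alpha_k}$ for every $g\in N$, so $\theta R=R$. The iterated commutator of $g_1^{\eps^\alpha_1},\dots,g_{n_\alpha}^{\eps^\alpha_{n_\alpha}}$ is $[g_1,\dots,g_{n_\alpha}]^{I_\alpha}$, so $Q(N)\leq R$. Hence $K[S^\sharp]$ is generated by $R$ and $K[S]Q(N)$, which proves the statement.

2. It suffices to prove that $G[S^\sharp]\cap G^\Omega=G[S]Q(G)$. The commutators just used give the inclusion $\supseteq$. Conversely, let $g\in G^\Omega$ be a product of generators of $G[S^\sharp]$ and their inverses. The same product defines $V(\omega,\eps)\in G$ for \textit{all} $\omega$ and $\eps$, and $V(\cdot,\mathbf1)\in G[S]$.

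Let $\mu$ be the Magnus expansion $y\mapsto1+y$ of $G$, truncated above degree $3$. By Magnus's theorem \cite[Ch.~5]{MKS}, its kernel is $\gamma_4G$, and $\mu(z)-1$ is homogeneous of degree $3$ exactly when $z\in\gamma_3G$. For $\eta\in\{0,1\}$ we have $\mu(y^{\pm\eta})=1+\eta(\mu(y^{\pm1})-1)$. So $\mu V(\omega,\eps)$ is a multilinear polynomial in $\eps$ of degree at most $3$. Its cubic coefficients are homogeneous of degree $3$ and independent of $\omega$, since the factors not involving $\eps$ can contribute only their constant terms to them.

Consider the alternating sum of $\mu V$ over $\eps^\alpha\in\{0,1\}^{n_\alpha}$, with sign $+$ at $\mathbf1$ and all other arguments fixed. By the above, it is an element $c_\alpha$, homogeneous of degree $3$, which does not depend on the other arguments. If $n_\alpha=4$, then $c_\alpha=0$. We claim that whenever $\eps^\alpha=\mathbf1$ for all $\alpha$ with $\omega\in I_\alpha$,
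\[\mu V(\omega,\eps)=\mu g(\omega)+\sum_{\omega\notin I_\alpha,\ \eps^\alpha=\mathbf1}c_\alpha.\]
We induct on the number of summands. If there are none, then $(\omega,\eps)\in\Omega^\sharp$ and the claim holds. Otherwise, choose an index $\alpha$ in the sum and vary $\eps^\alpha$. By induction, $\mu V$ has one and the same value at all vertices other than $\mathbf1$. Its value at $\mathbf1$ exceeds that value by $c_\alpha$, which proves the claim.

If $I_\alpha\neq\Omega$, the case of a single summand gives $1+c_\alpha=\mu(z_\alpha)$ for some $z_\alpha\in\gamma_3G$. Taking $\eps=\mathbf1$, we conclude that
\[V(\cdot,\mathbf1)\equiv g\prod_{n_\alpha=3,\ I_\alpha\neq\Omega}z_\alpha^{\Omega\setminus I_\alpha}\pmod{(\gamma_4G)^\Omega}.\]
Each $z_\alpha^{\Omega\setminus I_\alpha}$ is the product of a constant and $(z_\alpha^{-1})^{I_\alpha}\in Q(G)$. Thus $g\in G[S]Q(G)$.
\end{proof}

\section{Automorphisms and infinite cyclic coverings}
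Consider the substitution $u\mapsto[u,x,x]^mu$, $m\neq0$, which fixes the other letters. We show that no automorphism of $G$ agrees with it to third order. On the other hand, for $m=-5$ there is an automorphism of $K$ which agrees with it to third order on $u,v,w$ and to second order on $x$.

Let $\chi\colon G\to\Z$ send $x$ to $1$ and $u,v,w$ to $0$. The abelianization $A$ of $\ker\chi$ is the first homology of an infinite cyclic covering of a wedge of four circles. It is a free $\Z[x^{\pm1}]$-module on $u,v,w$. Put $t=x-1$. If $g\in\ker\chi$ has class $\bar g\in A$, then $[g,h]$ has class $(1-x^{\chi(h)})\bar g$. Hence $\gamma_jG$ maps into $t^{j-1}A$ for $j\geq2$. Define homomorphisms $\kappa_y\colon\gamma_3G/\gamma_4G\to\Z$, for $y=u,v,w$, by
\[\bar g\equiv t^2\sum_y\kappa_y(g)\,y\pmod{t^3A}.\]
For $a,b,c\in P$, and with $1_y$ the indicator function of $\{y\}$, we have
\begin{equation}\label{kappa}
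\kappa_y([a,b,c])=\big(1_y(a)1_x(b)-1_x(a)1_y(b)\big)1_x(c).
\end{equation}

The following is a case of the classical determinant condition (see \cite{Bac66}).

\begin{lemma}\label{trace}
If $\psi\in\Aut(G)$ induces the identity on $G/\gamma_3G$, then $\sum_{y=u,v,w}\kappa_y(y^{-1}\psi(y))=0$.
\end{lemma}
\begin{proof}
Denote the sum by $\tau$. Since $\chi\psi=\chi$, the map $\psi$ induces a module automorphism of $A$. Its determinant is congruent to $1+\tau t^2$ modulo $t^3$. The determinant is also a unit $\pm(1+t)^j$. Comparing constant and linear terms shows that this unit is $1$.
\end{proof}

The group $K$ has an infinite cyclic covering of a different kind. Its subgroup $N$ is free on the elements $y_i=s^iys^{-i}$, where $y$ is a letter and $i\in\Z$. In the language of \cite{Br12}, the words of exponent sum zero form an open subgroup of $F_M(X(\bS))$. This subgroup corresponds to an infinite cyclic semicovering of the generalized wedge of circles on $X(\bS)$, and $y_i$ is the lift of the loop $y$ to the $i$-th sheet. We now take advantage of the different sheets.

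\begin{theorem}\label{tame}
There is $\theta\in\Aut(K)$ which preserves $N$, induces the identity on $N/\gamma_3N$, and satisfies
\[\theta(u)\equiv[u,x,x]^{-5}u,\qquad\theta(v)\equiv v,\qquad\theta(w)\equiv w\pmod{\gamma_4N}.\]
\end{theorem}
\begin{proof}
Let $\mathfrak L=\bigoplus_j\mathfrak L_j$, where $\mathfrak L_j=\gamma_jN/\gamma_{j+1}N$, be the graded Lie ring of $N$. Let $\cA_j$ be the group of automorphisms of $K$ which preserve $N$ and induce the identity on $N/\gamma_{j+1}N$. We use the following standard facts \cite{An65}. For $\theta\in\cA_j$, the rule $g\mapsto\theta(g)g^{-1}$ induces a derivation of $\mathfrak L$ of degree $j$. This derivation depends additively on $\theta$ and is natural under conjugation. The commutator of two elements of $\cA_1$ lies in $\cA_2$, and its derivation is the bracket of their derivations.

Call a derivation \textit{realizable} if it comes from $\cA_1$. Let $T\leq(\mathfrak L_3)^3$ be the group of triples $(Du_0,Dv_0,Dw_0)$, where $D$ comes from $\cA_2$. Every bracket of realizable derivations contributes a triple to $T$. We must show that $(5[u_0,x_0,x_0],0,0)\in T$.

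We use three kinds of realizable derivation. In the first two, the formulas are extended by shifting all subscripts, and unmentioned letters are sent to $0$.
\begin{enumerate}
\item[(i)] $y_0\mapsto[y'_a,y''_b]$, where $y',y''\neq y$. This comes from the automorphism $y\mapsto[y'_a,y''_b]y$.
\item[(ii)] $x_0\mapsto[u_0,x_j]$, $v_0\mapsto-[u_0,v_j]$. To obtain it, let $E\colon v_0\mapsto[u_0,x_j]$ and $E'\colon x_0\mapsto[u_0,v_j]$, and let $\nu$ be induced by the automorphism $x\mapsto xv$. Then $\nu E\nu^{-1}$ sends $v_0$ to $[u_0,x_j+v_j]$ and $x_0$ to the negative of this. The desired derivation is $E-\nu E\nu^{-1}-E'$.
\item[(iii)] $y_i\mapsto[U_i,y_i]$ for all $y$ and $i$, where $U_0=0$ and $U_{i+1}=U_i+u_i$ for all $i\in\Z$. This comes from the automorphism $s\mapsto us$ fixing the letters, which conjugates $y_i$ by $(us)^is^{-i}$.
\end{enumerate}
For $y\in\{u,v,w\}$, let $\langle y;d,a,b\rangle\in(\mathfrak L_3)^3/T$ be the class of the triple with $[y_d,x_a,x_b]$ in place $y$ and zeros elsewhere.

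First let $y\neq y'$ lie in $\{u,v,w\}$. The bracket of $y'_0\mapsto[y_{d-k},x_{a-k}]$ with $y_0\mapsto[y'_k,x_b]$ gives
\[\langle y;d,a,b\rangle=\langle y';d,b+d-k,a-k\rangle\quad\text{for all }k.\]
Thus $\langle y;d,a,b\rangle$ depends on $a,b$ only through $a-b$. Applying the identity twice, by way of the third letter, shows that it does not depend on $y$. Write it as $c(d,a-b)$. The identity then says
\begin{equation}\label{sym}
c(a,b)=c(a,a-b).
\end{equation}

Second, the bracket of (iii) with $u_0\mapsto[x_a,x_b]$ kills $v_0$ and $w_0$ and sends $u_0$ to $[U_a,x_a,x_b]-[U_b,x_b,x_a]$. Taking $(a,b)=(1,0)$ gives $c(0,1)=0$. Subtracting the relation for $(a,b)$ from that for $(a+1,b+1)$ gives $c(a,a-b)=c(b,b-a)$, that is, $c(a,b)=c(b,a)$. This symmetry and \eqref{sym} generate all permutations of the triple $(a,-b,b-a)$ together with its negation. So $c(a,b)$ depends only on the unordered triple $\{|a|,|b|,|a-b|\}$. Write $c_{pq}$ for its value on $\{p,q,p+q\}$. We have $c_{01}=0$.

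Third, the bracket of (ii) with $u_0\mapsto[x_k,x_l]$ kills $w_0$ and sends
\[u_0\mapsto[u_k,x_{j+k},x_l]-[u_l,x_{j+l},x_k],\qquad v_0\mapsto[x_k,x_l,v_j]=-[v_j,x_k,x_l]+[v_j,x_l,x_k].\]
Using \eqref{sym}, we obtain
\[c(k,l-j)-c(l,k-j)-c(j,k-l)+c(j,l-k)=0.\]
Six instances of this relation, simplified by $c_{01}=0$, are as follows.
\[\begin{array}{c|l@{\qquad\quad}c|l}
(k,l,j)&&(k,l,j)&\\ \hline
(2,0,1)&c_{11}=2c_{12}&(3,0,1)&2c_{13}=c_{02}+c_{12}\\
(1,0,1)&c_{00}=2c_{11}&(2,0,2)&2c_{22}=c_{00}+c_{02}\\
(1,0,-1)&c_{02}=-c_{11}&(1,-1,2)&c_{13}-c_{02}+c_{22}=0
\end{array}\]
Put $g=c_{12}$. Then $c_{00}=4g$, $c_{02}=-2g$, $2c_{13}=-g$, and $2c_{22}=2g$. Twice the last relation reads $5g=0$. Hence $5c_{00}=0$, as required.
\end{proof}

\section{A pair of relations}\label{pair}
A relation must take its values in $P$, so we cannot simply apply $\theta$ to it. In this section we find two relations which nevertheless differ by $\theta$. The construction depends on counting modulo $3$.

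Let $\Delta\subseteq P^5$ be the set of the $30$ rearrangements $\delta=(\delta_1,\dots,\delta_5)$ of $(u,x,x,e,e)$, and let
\[\Omega=\Delta\sqcup\{\omega_0,\omega_u,\omega_v,\omega_w,\eta_1,\eta_2\}.\]
Define functions $\Omega\to P$ by the following table.
\[\begin{array}{c|ccccccc}
&\delta\in\Delta&\omega_0&\omega_u&\omega_v&\omega_w&\eta_1&\eta_2\\ \hline
r_i\ (1\leq i\leq4)&\delta_i&e&e&e&e&e&e\\
r_5&\delta_5&e&e&e&e&u&e\\
z&e&e&e&e&e&u&u\\
q&e&e&u&v&w&e&e\\
q'&\delta_5&e&u&v&w&e&u
\end{array}\]
Put $S_0=\{r_1,\dots,r_5,z,u^\Delta,x^\Delta\}$, $S=S_0\cup\{q\}$, and $S'=S_0\cup\{q'\}$. Define $Q(G)$ and $Q(N)$ using the family
\[\cI=\big\{I\subseteq\Delta\cup\{\omega_u,\eta_1,\eta_2\}\ \big|\ |I\cap\Delta|\equiv|I\cap\{\omega_u\}|\pmod3\big\}.\]

We need the following counts in $\Delta$. There are $6$ points with $\delta_i=u$ and $12$ with $\delta_i=x$. For $i\neq j$, there are $3$ points with $(\delta_i,\delta_j)=(u,x)$ and $3$ with $(\delta_i,\delta_j)=(x,x)$. For distinct $i,j,k$, there is one point with $(\delta_i,\delta_j,\delta_k)=(u,x,x)$.

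\begin{lemma}\label{defect}
Let $\beta=[u,x,x]^{\{\omega_u\}}$ and
\[\Pi=r_1r_2r_3r_4r_5\,q'\,r_4r_3r_2r_1\,z^{-1}\big((xuxxux)^{-1}\big)^\Delta.\]
Then $\beta^3\in Q(G)$ and $\Pi\equiv q\beta\pmod{Q(G)}$.
\end{lemma}
\begin{proof}
Partition $\Delta$ into $J_1,J_2,J_3$ according to whether $\delta_1\cdots\delta_5$ equals $uxx$, $xux$, or $xxu$. Each part has $10$ points, so $J_k\cup\{\omega_u\}\in\cI$. Also $\Delta\in\cI$. Hence, for $g\in\gamma_3G$,
\[(g^3)^{\{\omega_u\}}=(g^{-1})^\Delta\prod_kg^{J_k\cup\{\omega_u\}}\in Q(G).\]
In particular, $\beta^3\in Q(G)$.

Evaluation at each point gives $\Pi=q\,d_1^{J_1}d_3^{J_3}$, where
\[d_1=ux^4u\,(xux^2ux)^{-1},\qquad d_3=x^2u^2x^2\,(xux^2ux)^{-1}.\]
An element of the commutator subgroup of $\langle x,u\rangle$ is congruent modulo $\gamma_4G$ to some $[u,x]^a[u,x,x]^b[x,u,u]^c$. Its class in $A$ is then $(-at+bt^2)u$ modulo $t^3A$. The classes of $d_1$ and $d_3$ are $(1-x)(1-x^3)u$ and $-x(1-x)^2u$. So $a=0$ for both, while $b=3$ and $b=-1$, respectively. The same calculation with the roles of $x$ and $u$ exchanged gives the coefficients $-(1-u)^2$ and $(1-u)^2$. So $c=-1$ and $c=1$, respectively.

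Thus $d_1,d_3\in\gamma_3G$ and $d_1d_3\equiv[u,x,x]^2$ modulo $\gamma_4G$. Since $d_k^{J_k}\equiv(d_k^{-1})^{\{\omega_u\}}$ modulo $Q(G)$, we get $\Pi\equiv q\beta^{-2}\equiv q\beta$.
\end{proof}

\begin{proposition}\label{yes}
The automorphism $\theta$ of Theorem \ref{tame} carries $K[S]Q(N)$ onto $K[S']Q(N)$.
\end{proposition}
\begin{proof}
Each $r\in S_0$ has values in $\{e,x,u\}$, and by the counts above the preimages of $x$ and $u$ belong to $\cI$. As $\theta$ is the identity modulo $\gamma_3N$, we get $\theta r\equiv r$ modulo $Q(N)$. By Theorem \ref{tame} and Lemma \ref{defect}, we also have $\theta q\equiv q\beta^{-5}\equiv\Pi$ modulo $Q(N)$. Therefore $\theta(K[S]Q(N))$ is generated by the constants, $Q(N)$, $S_0$, and $\Pi$. Since $\Pi\in\langle S_0\rangle q'\langle S_0\rangle$, we may replace $\Pi$ by $q'$.
\end{proof}

To show that no suitable automorphism of $G$ does the same, define a homomorphism $\Phi\colon(\gamma_3G)^\Omega\to\Z/3$ by
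\[\Phi(g)=\sum_{y=u,v,w}\big(\kappa_y(g(\omega_y))-\kappa_y(g(\omega_0))\big)-\sum_{\delta\in\Delta}\kappa_u(g(\delta)).\]

\begin{lemma}\label{vanishing}
$\Phi$ vanishes on $G[S]Q(G)\cap(\gamma_3G)^\Omega$.
\end{lemma}
\begin{proof}
By the definition of $\cI$, $\Phi$ vanishes on $Q(G)$. So it suffices to treat $G[S]\cap(\gamma_3G)^\Omega$. The group $G[S]$ has $13$ generators with values in $P$, namely the members of $S$ and the four constant letters.

We first evaluate $\Phi([f,g,h])$ for generators $f,g,h$, using \eqref{kappa}. For any generator $f$ we have $1_x(f(\omega_y))=1_x(f(\omega_0))$. The difference $1_y(f(\omega_y))-1_y(f(\omega_0))$ is $1$ if $f=q$ and $0$ otherwise. So the three terms of the first sum in $\Phi$ are equal, and that sum vanishes modulo $3$.

On $\Delta$, each generator is a constant or a coordinate function. If $f,g,h$ restrict to three distinct coordinates, the second sum is $1-1=0$. Otherwise at most two coordinates occur. Each of the two products in \eqref{kappa} then sums over $\Delta$ to one of $0,3,6,12,30$. In all cases $\Phi([f,g,h])=0$.

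Let $F$ be the free group on the $13$ generators, and let $\pi\colon F\to G[S]$ be the natural map. We have shown that $\Phi$ vanishes on $\pi(\gamma_3F)$.

The generators are linearly independent in $(G/\gamma_2G)^\Omega$. Indeed, evaluating a linear relation successively at $\omega_0,\omega_v,\eta_2,\eta_1$ eliminates the constants, $q$, $z$, and $r_5$. The $u$-coordinate at a point with $\delta_5=u$ eliminates $u^\Delta$. The $u$-coordinate at a point with $\delta_i=u$ eliminates $r_i$. Only $x^\Delta$ remains, and it is nonzero.

Consequently, if $g=\pi(V)\in(\gamma_3G)^\Omega$, then $V\in\gamma_2F$. Let $\iota$ denote the automorphism of $F$, and also that of $G$, which inverts the free generators. It acts on $\gamma_j/\gamma_{j+1}$ by $(-1)^j$. It commutes with $\pi$, because the generators have values in $P$. So $V\iota(V)^{-1}$ lies in $\gamma_3F$, and its image $g\,\iota(g)^{-1}$ is congruent to $g^2$ modulo $(\gamma_4G)^\Omega$. Hence $2\Phi(g)=0$ in $\Z/3$, and $\Phi(g)=0$.
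\end{proof}

\begin{proposition}\label{no}
No automorphism of $G$ which induces the identity on $G/\gamma_3G$ carries $G[S]Q(G)$ onto $G[S']Q(G)$.
\end{proposition}
\begin{proof}
Suppose $\psi$ does. By Lemma \ref{defect}, $q\beta\in G[S']Q(G)$. Since $\psi$ acts trivially on $\gamma_3G/\gamma_4G$, the element $g=q^{-1}\psi^{-1}(q)\beta$ lies in $G[S]Q(G)\cap(\gamma_3G)^\Omega$. Lemma \ref{trace} gives
\[\Phi(g)=\sum_{y=u,v,w}\kappa_y(y^{-1}\psi^{-1}(y))+1=1,\]
which contradicts Lemma \ref{vanishing}.
\end{proof}

\section{Comparison Theorems}
We can now separate the two equivalence relations.

\begin{theorem}\label{main}
There are metrizable continua $X$ and $Y$ such that $F_M(X)$ and $F_M(Y)$ are isomorphic as topological groups, while $F_G(X)$ and $F_G(Y)$ are not.
\end{theorem}

The Graev group of a continuum is connected and compactly generated, so we obtain the following.

\begin{corollary}
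There are non-isomorphic connected, compactly generated topological groups $H$ and $H'$ whose free topological products $H\ast\Z$ and $H'\ast\Z$ are isomorphic.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}
Apply Lemma \ref{cubes} to the relations $S,S'$ and the family $\cI$ of Section \ref{pair}. Apply it also to the relation $R=\{\mathrm{id}_P\}$ on the set $P$, using the family of all singletons. In this second case $Q(H)=(\gamma_3H)^P$. We obtain systems
\[\bS=(S^\sharp,R^\sharp),\qquad\bS'=(S'^\sharp,R^\sharp).\]
Form $\bT$ and $\bT'$ as in Proposition \ref{markov}, which does not change the monodromy groups. Put $X=X(\bT)$ and $Y=X(\bT')$. Both spaces are connected, because the continuum attached along $\mathrm{id}_P$ contains $P$ and every attached continuum meets $P$.

Let $\theta$ be as in Theorem \ref{tame}. It fixes $\mathrm{id}_P$ modulo $(\gamma_3N)^P$, so it preserves $K[R](\gamma_3N)^P$. By Proposition \ref{yes} and Lemma \ref{cubes}, we have $\theta K[S^\sharp]=K[S'^\sharp]$ and $\theta K[R^\sharp]=K[R^\sharp]$. Proposition \ref{markov} gives $F_M(X)\cong F_M(Y)$.

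Now suppose $F_G(X)\cong F_G(Y)$. By Proposition \ref{graev} and Lemma \ref{cubes}, some $\psi\in\Aut(G)$ carries $G[S]Q(G)$ onto $G[S']Q(G)$ and preserves $G[R](\gamma_3G)^P$. Both properties persist if we compose $\psi$ with an inner automorphism or with the automorphism $\iota$ which inverts the letters.

Modulo $\gamma_3G$, every element of $G[R]$ has the form $p\mapsto gp^m[p,k]$ with $g,k\in G$ and $m\in\Z$. In particular, $\psi\circ\mathrm{id}_P$ has this form. Evaluation at $e$ gives $g\in\gamma_3G$, and invertibility of $\psi$ gives $m=\pm1$. Composing with $\iota$ if necessary, we may assume $m=1$. Then $\psi(p)\equiv k^{-1}pk$ modulo $\gamma_3G$ for all $p\in P$. After composing with an inner automorphism, $\psi$ induces the identity on $G/\gamma_3G$. This contradicts Proposition \ref{no}.\qed

\subsection{Spaces with enough paths}
The continua $X$ and $Y$ contain no arcs. The final result shows that some shortage of paths is necessary. An element of a free group is \textit{primitive} if it belongs to a basis. By the Kurosh subgroup theorem, a primitive element is also primitive in every subgroup which contains it.

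\begin{theorem}\label{positive}
Let $X$ and $Y$ be nonempty spaces, and suppose every quasi-component of $X$ is path connected. If $F_M(X)\cong F_M(Y)$, then $F_G(X)\cong F_G(Y)$.
\end{theorem}
\begin{proof}
Identify the two Markov groups with one group $F$, and choose $t\in Y$. Each Graev group is the quotient of $F$ by the normal closure of a point of the corresponding space. It therefore suffices to find a topological automorphism of $F$ which takes a point of $X$ to $t$.

The points of $X$ occurring in the word $t$ lie in the vertex set $V$ of a union $T=T_1\cup\dots\cup T_m$ of finite trees in distinct quasi-components. These trees are separated by a clopen partition of $X$, and they are absolute retracts for compact Hausdorff spaces. Working in $\beta X$, we obtain a retraction $\rho\colon X\to T$. As in the retraction method of \cite{Ok90}, every topological automorphism $\alpha$ of $F_M(T)$ extends to $F$ by $p\mapsto p\rho(p)^{-1}\alpha(\rho(p))$. The extension fixes each $p\rho(p)^{-1}$, so the extension of $\alpha^{-1}$ is its inverse. It is thus enough to find the automorphism on $F_M(T)$.

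Choose a vertex $s_j$ of each $T_j$. Orient the edges, and put $a_i=p^{-1}p'$ if the $i$-th edge runs from $p$ to $p'$. Then $(s_1,\dots,s_m;a_1,\dots,a_n)$ is a basis of the free group $\langle V\rangle$. A map from $T$ to a topological group amounts to $m$ elements and $n$ paths starting at the identity, the $i$-th of which ends at the image of $a_i$.

Call a basis $(s';a')$ \textit{attainable} if it is the image of $(s;a)$ under a topological automorphism of $F_M(T)$. Paths starting at the identity can be multiplied, inverted, conjugated by elements, and evaluated at their ends. By the Yoneda lemma, attainability is therefore preserved by the following moves:
\begin{enumerate}
\item Nielsen moves among the $s'_j$;
\item Nielsen moves among the $a'_i$;
\item conjugating one $a'_i$ by a word in the $s'_j$;
\item replacing $s'_j$ by $a'_is'_j$.
\end{enumerate}

Let $\pi$ be the continuous homomorphism from $F$ to the discrete group $\langle s_1,\dots,s_m\rangle$ which sends $\rho^{-1}(T_j)$ to $s_j$. We claim that $\pi(t)$ is primitive. The locally constant map $\pi|_Y$ induces a continuous homomorphism $\nu$ from $F=F_M(Y)$ to the discrete free group on the set $\pi(Y)$, and $\pi$ factors through $\nu$. Thus $\nu$ is injective on $\langle s_1,\dots,s_m\rangle$. It also kills each $a_i$, since $a_i$ is joined to the identity by a path. So the basis element $\nu(t)$ equals $\nu(\pi(t))$. It is primitive in the subgroup $\nu\langle s_1,\dots,s_m\rangle$, which proves the claim. If $n=0$, then $t=\pi(t)$ and moves of type 1 finish the proof.

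If $n>0$, subdivide one edge by $m$ new vertices, and refer attainability to this subdivision. We keep the notation $V$ and $a_i$ for the original data. Moves of type 2 give an attainable basis $(s;a_1,\dots,a_n,b_1,\dots,b_m)$. Put $\sigma_j=b_js_j$, and let $\hat\pi$ be $\pi$ followed by the isomorphism $s_j\mapsto\sigma_j$. To each basis $c=(c_1,\dots,c_{n+m})$ of $\langle V\rangle$, associate
\[(\sigma_1,\dots,\sigma_m;\tilde c_1,\dots,\tilde c_{n+m}),\qquad\text{where }\tilde g=g\,\hat\pi(g)^{-1}.\]
This is attainable for $c=(a,s)$, because $\tilde a_i=a_i$ and $\tilde s_j=b_j^{-1}$. The identities
\[\widetilde{gh}=\tilde g\cdot\hat\pi(g)\,\tilde h\,\hat\pi(g)^{-1},\qquad\widetilde{g^{-1}}=\hat\pi(g)^{-1}\,\tilde g^{-1}\,\hat\pi(g)\]
show that Nielsen moves on $c$ induce moves of types 2 and 3. So the associated basis is attainable for every $c$.

Since $t$ is primitive in $F$, it is primitive in $\langle V\rangle$, and we may take $c_1=t$. By the claim, moves of type 1 change the first entry $\sigma_1$ to $\hat\pi(t)$. A move of type 4 then changes it to $\tilde t\,\hat\pi(t)=t$. The resulting automorphism takes $s_1\in X$ to $t$.
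\end{proof}

\end{document}
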